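\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\tv}{d_{TV}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}

\title{Instance-Optimal Testing of Sums of Dependent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study testing whether a distribution belongs to a given family of sums of interacting random variables. We allow every family whose summands lie in a fixed finite subset of $\Z^d$ and have bounded total interaction per variable. The graph, the external fields and the order of the interactions are arbitrary, and there is no high-temperature assumption. For each such family we give an instance-optimal tester: for constant accuracy, it accepts each member after as few samples as identity testing against that member would take.

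For the magnetization of Ising models on $n$ spins with interaction norm at most $\beta$, the sample complexity is $\Theta(n^{1/4})$ if $\beta<1$, $\Theta(n^{3/8})$ if $\beta=1$, and $\Theta(n^{1/2})$ if $\beta>1$. Poisson Binomial distributions are the case $\beta=0$. We also show that the magnetization is nearly log-concave, and learnable from $O(1)$ samples, for all $\beta\le1$, while learning it takes $\tilde\Theta(\sqrt n)$ samples for every $\beta>1$.
\end{abstract}

\section{Introduction}

If we only see the total of $n$ decisions that influence one another, how many observations does it take to check a model of those decisions? A town may record how many residents ride the bus each day, and want to know whether the counts fit a model in which neighbors imitate each other. The social network and the individual preferences are unknown, so the model is a large family $\cF$ of distributions.

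\medskip\noindent{\sc FamilyTesting:} Given a family $\cF$, an accuracy $\eps>0$ and independent samples from an arbitrary distribution $P$, accept if $P\in\cF$ and reject if $\tv(P,\cF)>\eps$.

\medskip For a family with one member this is identity testing, whose complexity Valiant and Valiant~\cite{VV14} determined instance by instance. Acharya and Daskalakis~\cite{AD15} showed that $\Theta(n^{1/4})$ samples test the family of Poisson Binomial distributions (PBDs), the sums of $n$ independent Bernoullis. They pointed out that the instance-optimal theory says nothing about families, and that general families are poorly understood.

Indeed, a family need not behave like its members. The family of all distributions needs no samples. A total variation ball around the uniform distribution on $n$ points needs $\Omega(n/\log n)$ samples~\cite{VV11}, although each member can be tested with $O(\sqrt n)$. The known testers for sums~\cite{AD15,CDGR16,CDS18} use independence, which makes the sum learnable from a number of samples that does not grow with $n$. As we will see, constant-strength interactions already destroy this property.

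We show that, nevertheless, every family of sums with bounded interactions is as easy to test as its individual members. We consider two classes of models.

\begin{itemize}
\item Let $A\subset\Z^d$ be finite, let $\mu$ be a distribution on $A^n$ with full support, and let $H=\log\mu$. Write $x^{i\to a}$ for $x$ with its $i$-th coordinate set to $a$. The interaction between $i\ne j$ is
\[
\delta_{ij}=\max_{x,a,a'}\big|H(x)-H(x^{i\to a})-H(x^{j\to a'})+H(x^{i\to a,\,j\to a'})\big|,
\]
and the \emph{width} of $\mu$ is $\max_i\sum_{j\ne i}\delta_{ij}$. The class $\cS_{A,\beta}$ consists of the laws of $X_1+\dots+X_n$, for all $n$ and all $X\sim\mu$ of width at most $\beta$.

\item An Ising model is a distribution $\mu(x)\propto\exp(\frac12x^\top Jx+h^\top x)$ on $\{\pm1\}^n$. The class $\cI_{n,\beta}$ consists of the laws of the number of $+1$ spins, for all $h\in\R^n$ and all $0\preceq J\preceq\beta I$. Adding a multiple of $I$ to $J$ does not change $\mu$, so this covers every $J$ whose spectrum lies in an interval of length $\beta$.
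\end{itemize}

Width $0$ means independence. It gives PBDs, sums of independent bounded integers, and Poisson Multinomial distributions.\footnote{Summands without full support are limits of these. Our results apply to them too, because for fixed $n$ the conclusion of Lemma~\ref{lem:width} passes to limits.} Bounded width includes all Markov random fields with bounded degree and bounded interactions, as well as mean-field models. The second class includes spin glasses such as the Sherrington--Kirkpatrick model. In both classes $\beta$ can be any constant, so correlations need not decay and the sum may have many modes.

Let $W_\eta(P)$ be the least size of a set of $P$-mass at least $1-\eta$. Our testers may decide adaptively when to stop sampling. Call a tester \emph{sound} if it accepts each $P$ with $\tv(P,\cF)>\eps$ with probability at most $1/3$. Throughout, $0<\eps\le1/20$.

\begin{Theorem}\label{thm:upper}
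Fix $A$ and $\beta$, and let $\cF$ be any subfamily of $\cS_{A,\beta}$ or of $\bigcup_n\cI_{n,\beta}$. There is a sound tester that accepts each $P\in\cF$, with probability at least $2/3$, after at most
\[
\eps^{-C}\sqrt{W_{\eps/10}(P)}
\]
samples. The constant $C$ depends only on $A$ and $\beta$.
\end{Theorem}

The proof is in Section~\ref{sec:test}. Section~\ref{sec:lower} gives a matching bound for every member of every such family.

\begin{Theorem}\label{thm:lower}
Let $\cF$ be as above and $P\in\cF$. If a sound tester accepts $P$ within $k$ samples with probability at least $2/3$, then $k\ge\big\lfloor\eps^{C}\sqrt{W_{10\eps}(P)}\big\rfloor$.
\end{Theorem}

Both theorems apply to $\cF=\{P\}$. So being told in advance which member to expect saves at most a ${\rm poly}(1/\eps)$ factor, up to a constant-factor change in $\eps$. Evaluating these bounds for Ising models reveals a phase transition.

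\begin{Theorem}\label{thm:ising}
For fixed $\beta\ge0$ and $\eps$, the worst-case sample complexity of testing $\cI_{n,\beta}$ is
\[
\Theta(n^{1/4})\ \text{ if }\beta<1,\qquad \Theta(n^{3/8})\ \text{ if }\beta=1,\qquad \Theta(n^{1/2})\ \text{ if }\beta>1.
\]
\end{Theorem}

The shape of the distributions changes at the same point. Write $\rho(P)=\min_{s}\E|S-s|$ for $S\sim P$.

\begin{Theorem}\label{thm:shape}
\begin{itemize}
\item[(a)] Every $P\in\cI_{n,1}$ is within total variation distance $O(\rho(P)^{-1/4})$ of a log-concave distribution on $\Z$. The class $\cI_{n,1}$ can be learned to accuracy $\eps$ from $O(\eps^{-7})$ samples.
\item[(b)] Fix $\beta>1$ and $\delta>0$. For large $n$ there are $K=\Omega(\sqrt n/\log n)$ and a nondecreasing map $\psi$ such that every distribution on $\{0,\dots,K\}$ is within $\delta$ of the law of $\psi(S)$ for some $S\sim P\in\cI_{n,\beta}$. For fixed $\eps$, learning $\cI_{n,\beta}$ needs $\Omega(\sqrt n/\log^2n)$ samples, and $O(\sqrt n)$ suffice.
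\end{itemize}
\end{Theorem}

Thus two basic properties of PBDs, log-concavity and learnability from $O(1)$ samples~\cite{DDS12}, extend (the first approximately) up to and including the critical point, and no further. Theorems~\ref{thm:ising} and~\ref{thm:shape} are proved in Section~\ref{sec:ising}.

These are results about sample complexity. The last step of our tester compares an explicit distribution with $\cF$; it uses no samples, and we make no claim about its running time. We have not optimized the dependence on $\eps$, which is better in~\cite{CDS18} for independent summands. A characterization for completely arbitrary families remains open.

\subsection{Related work and our approach}

Three general frameworks followed~\cite{AD15}. Acharya, Daskalakis and Kamath~\cite{ADK15} learn a hypothesis in $\chi^2$ distance and then test identity to it. Our tester uses this strategy. Canonne, Diakonikolas, Gouleakis and Rubinfeld~\cite{CDGR16} test families that decompose into few nearly flat pieces, and transfer identity-testing lower bounds to families that are cheap to learn. Canonne, Diakonikolas and Stewart~\cite{CDS18} use Fourier sparsity to test sums of independent integers and Poisson Multinomial distributions. Their bounds are worst-case over the family. Daskalakis, Dikkala and Kamath~\cite{DDK18} test Ising models in a different setting, where all spins are observed and the input is promised to be an Ising model.

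Local limit theorems for the magnetization are known for the Curie--Weiss model~\cite{RR15} and for bounded-degree models with a zero-free partition function~\cite{CDKP22}. They approximate the law by a specific limit, which Theorem~\ref{thm:shape}(b) rules out in our generality. The value $\beta=1$ is known as the threshold for efficient sampling~\cite{BB19,EKZ22,GKK24,CCYZ25}. The variance bounds $O(n)$ for $\beta<1$ and $O(n^{3/2})$ for $\beta=1$ follow from~\cite{EKZ22} and~\cite{CCYZ25}. We derive the bounds we need directly, since Theorem~\ref{thm:shape}(a) requires a version in which $n$ does not appear.

\paragraph{Our Approach.} Consider a sum of Bernoullis of which about $m$ are not frozen by their fields. At any temperature, the sum ranges over $O(m)$ values and its law is nearly constant on intervals of length about $\sqrt m$. A law with effective support $W=O(m)$ is therefore described by about $W/\sqrt m=O(\sqrt W)$ numbers. This can be polynomially large, but it is never more than the cost $\sqrt W$ of testing identity. So learning is always affordable. The tester does not need to know $m$: a few samples reveal the range of the distribution, and the square root of the range is a safe interval length. The same smoothness gives the lower bound, because a random perturbation of a member is too rough to be near any member.

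For bounded width we obtain smoothness from detailed balance, in the spirit of R\"ollin and Ross~\cite{RR15}, together with Chatterjee's method for concentration at all temperatures~\cite{Cha07}. For Ising models we use the Hubbard--Stratonovich representation as a mixture of product measures, whose mixing measure is log-concave when $\beta\le1$~\cite{BB19}. The observation behind Theorem~\ref{thm:shape}(a) is that the saddle-point approximation to the law of the sum is \emph{jointly} log-concave in the mixing variable and the value of the sum.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $n$, $\eps$, $\cF$ or the particular model. We write $\chi^2(P,Q)=\sum_s(P(s)-Q(s))^2/Q(s)$, and $P_v$ for the shifted distribution $P_v(s)=P(s+v)$.

In dimension $d$ we fix $p=2d$ and measure the roughness of $P$ in direction $v\in\Z^d$ by
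\[
\Delta(P,v)=\sum_{s\in\Z^d}\big|P(s+v)^{1/p}-P(s)^{1/p}\big|^p .
\]
Always $\Delta\le2$. For $d=1$ this is a squared Hellinger distance, and so is convex in $P$. The inequality $|x-y|\le p\max(x,y)^{1-1/p}|x^{1/p}-y^{1/p}|$ and H\"older's inequality give
\begin{equation}\label{eq:shift}
\tv(P,P_v)\le C\,\Delta(P,v)^{1/p}.
\end{equation}

\begin{Definition}\label{def:regular}
Let $\cV\subset\Z^d\setminus\{0\}$ be finite and $\gamma\ge2$. A distribution $P$ on $\Z^d$ is \emph{$(\cV,\gamma)$-regular} if there are a basis $v_1,\dots,v_d\in\cV$ of $\R^d$, a point $s_0\in\Z^d$ and numbers $m_1,\dots,m_d\ge1$ with the following property. Writing $S\sim P$ as $S=s_0+\sum_jT_jv_j$, for every $j$,
\[
\E|T_j|\le\gamma m_j\qquad\text{and}\qquad\Delta(P,v_j)\le\gamma\,m_j^{-p/2}.
\]
\end{Definition}

We use the following known results.

\begin{Lemma}[\cite{ADK15,DKW18}]\label{lem:chi}
There is an absolute constant $c_0>0$ with the following property. Given an explicit $Q$ on a set of size $N$ and samples from an unknown $P$ on that set, $O(\sqrt N\log(1/\delta)/\eta^2)$ samples distinguish $\chi^2(P,Q)\le c_0\eta^2$ from $\tv(P,Q)>\eta$ with probability $1-\delta$.
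\end{Lemma}

\begin{Lemma}[Morrey's inequality]\label{lem:morrey}
If $F$ is Lipschitz on $[0,1]^{d'}$ and $p>d'$, then $(\max F-\min F)^p\le C\sum_j\int|\partial_jF|^p$, where $C$ depends only on $p$ and $d'$.
\end{Lemma}

\begin{Lemma}[Pr\'ekopa--Leindler]\label{lem:pl}
If nonnegative measurable functions on $\R^n$ satisfy $f_0(\frac{y+y'}2)^2\ge f_1(y)f_2(y')$ for all $y,y'$, then $(\int f_0)^2\ge\int f_1\int f_2$. Marginals of log-concave functions are log-concave.
\end{Lemma}

\begin{Lemma}[see~\cite{Pit97}]\label{lem:local}
If a PBD $P$ has integer mean $s$ and variance $\sigma^2$, then $|1/P(s)-\sqrt{2\pi}\,\sigma|\le C$ for an absolute constant $C$.
\end{Lemma}

For large $\sigma$ this follows from Platonov's local limit theorem, $|\sigma P(s)-1/\sqrt{2\pi}|\le C/\sigma$. For bounded $\sigma$ it follows from Chebyshev's inequality, because an integer mean of a PBD is a mode.

\section{Testing Sums of Dependent Variables}\label{sec:test}

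We first show that both classes consist of regular distributions. We then show that Algorithm~1 tests any family of regular distributions.

\subsection{Bounded width}

\begin{Lemma}\label{lem:width}
Every $P\in\cS_{A,\beta}$ is $(\cV,\gamma)$-regular. Here $\cV$ consists of the nonzero differences of elements of $A$ and the standard basis vectors, and $\gamma$ depends only on $A$ and $\beta$.
\end{Lemma}

\begin{proof}
Let $\pi_i(a|x)$ be the probability that $X_i=a$ given that $X_j=x_j$ for all $j\ne i$. Changing $x_j$ changes it by a factor of at most $e^{\delta_{ij}}$. Fix a configuration $x^0$ and put $\bar\pi_i(a)=\pi_i(a|x^0)$. Then $\pi_i(a|x)$ is always within a factor $e^\beta$ of $\bar\pi_i(a)$. For $a\ne a'$ define
\[
m_{aa'}=\sum_i\bar\pi_i(a)\bar\pi_i(a').
\]

\emph{Smoothness.} We claim that
\begin{equation}\label{eq:smooth}
\Delta(P,a'-a)\le C\,m_{aa'}^{-p/2}.
\end{equation}
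Write $v=a'-a$ and $m=m_{aa'}$. We may assume $m\ge1$. Define
\[
U(x)=\sum_{i:x_i=a}\pi_i(a'|x),\qquad U'(x)=\sum_{i:x_i=a'}\pi_i(a|x),\qquad R(x)=\sum_i\pi_i(a|x)\pi_i(a'|x).
\]
We have $cm\le R(x)\le Cm$. Since $\sum_i\delta_{ij}\le\beta$, changing one coordinate of $x$ changes each of the three functions by at most $C$.

Write $\Xi=U-R=\sum_i\xi_i$, where $\xi_i(x)=(\one[x_i=a]-\pi_i(a|x))\,\pi_i(a'|x)$. Each $\xi_i(X)$ has mean zero given the coordinates other than $i$, and $\Xi(X^{i\to a})$ depends only on those coordinates. Also $\sum_i|\xi_i|\le U+R\le|\Xi|+Cm$. Hence
\[
\E\,\Xi^p=\sum_i\E\Big[\xi_i(X)\big(\Xi(X)^{p-1}-\Xi(X^{i\to a})^{p-1}\big)\Big]\le C\,\E\big[(|\Xi|+m)(|\Xi|+1)^{p-2}\big].
\]
As $p$ is even, $t=1+\|\Xi\|_p$ satisfies $(t-1)^p\le C(t^{p-1}+mt^{p-2})$. Thus $\|U-R\|_p\le C\sqrt m$. By symmetry the same holds for $U'$.

If $x_i=a$ and $y=x^{i\to a'}$, then $\mu(x)\pi_i(a'|x)=\mu(y)\pi_i(a|y)$. Divide by $R(y)$, and sum over all such pairs $(x,i)$ with $\sum_jx_j=s$. This gives
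\[
P(s)\,\alpha(s)=P(s+v)\,\alpha'(s+v),
\]
where
\[
\alpha(S)=\E\Big[\sum_{i:X_i=a}\frac{\pi_i(a'|X)}{R(X^{i\to a'})}\,\Big|\,S\Big],\qquad\alpha'(S)=\E\Big[\frac{U'(X)}{R(X)}\,\Big|\,S\Big],
\]
and both functions are set to $1$ outside the support of $P$. The sum in the definition of $\alpha$ equals $(1+O(1/m))\,U(X)/R(X)$. Therefore $\|\alpha(S)-1\|_p$ and $\|\alpha'(S)-1\|_p$ are at most $C/\sqrt m$. Moreover,
\[
|P(s)-P(s+v)|\le P(s)\,|\alpha(s)-1|+P(s+v)\,|\alpha'(s+v)-1|.
\]
Since $|x^{1/p}-y^{1/p}|^p\le|x-y|^p/\max(x,y)^{p-1}$, we obtain
\[
\Delta(P,v)\le2^{p-1}\big(\E|\alpha(S)-1|^p+\E|\alpha'(S)-1|^p\big),
\]
which proves~\eqref{eq:smooth}.

\emph{Range.} Let $a_i$ maximize $\bar\pi_i$, so that $\bar\pi_i(a_i)\ge1/|A|$, and let $s_0=\sum_ia_i$. Let $N_{aa'}$ count the indices with $a_i=a$ and $X_i=a'$. Then
\[
S-s_0=\sum_{a\ne a'}N_{aa'}(a'-a),\qquad\E N_{aa'}\le e^\beta\sum_{i:a_i=a}\bar\pi_i(a')\le e^\beta|A|\,m_{aa'}.
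\]
List the vector $a'-a$ with weight $\max(1,m_{aa'})$ for each pair $a\ne a'$, and list each standard basis vector with weight $1$. Choose a basis $v_1,\dots,v_d$ greedily in order of decreasing weight, and let $m_j$ be the weight of $v_j$. Every listed vector is a combination of basis vectors whose weights are at least its own. The coefficients are bounded, because $\cV$ is finite. Hence $\E|T_j|\le Cm_j$. The bound on $\Delta(P,v_j)$ is~\eqref{eq:smooth} if $m_j>1$, and is trivial if $m_j=1$.
\end{proof}

\subsection{Ising models}\label{sec:hs}

Let $X$ follow an Ising model with $0\preceq J\preceq\beta I$, and let $S$ count its $+1$ spins. Let $Y=J^{1/2}X+g$, where $g$ is an independent standard Gaussian vector. For $y\in\R^n$ write $z=z(y)=h+J^{1/2}y$. The joint density of $(X,Y)$ is proportional to $\exp(-\|y\|^2/2+z^\top x)$. So $Y$ has density proportional to $e^{-V}$, where
\[
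V(y)=\tfrac12\|y\|^2-\sum_i\log\cosh z_i,
\]
and the spins are independent given $Y$. Thus $S$ is conditionally a PBD. Given $Y=y$, the magnetization $2S-n$ has mean $M(y)$ and variance $D(y)$, where
\[
M(y)=\sum_i\tanh z_i,\qquad D(y)=\sum_i\sech^2z_i .
\]

\begin{Lemma}\label{lem:isingreg}
For each $P\in\cI_{n,\beta}$ there are $m>0$ and $s_0\in\Z$ such that
\[
\E|S-s_0|\le Cm\qquad\text{and}\qquad\Pr[D(Y)<cm]\le2e^{-m/2}.
\]
Moreover $P$ is $(\{1\},\gamma)$-regular. The constants depend only on $\beta$.
\end{Lemma}

\begin{proof}
Let $x^*$ maximize $\mu$. Put $z^*=h+Jx^*$, $o_i=e^{-2|z_i^*|}$ and $m=\sum_io_i$. If $x$ differs from $x^*$ on the set $B(x)$, then
\[
\log\frac{\mu(x)}{\mu(x^*)}=-2\sum_{i\in B(x)}z_i^*x_i^*+\tfrac12(x-x^*)^\top J(x-x^*).
\]
Taking $|B(x)|=1$ shows that $z_i^*x_i^*\ge J_{ii}\ge0$. Hence $\mu(x)\le\prod_{i\in B(x)}e^{2\beta}o_i$, and
\[
\E\,e^{|B(X)|}\le\prod_i(1+e^{1+2\beta}o_i)\le e^{Cm}.
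\]
By Jensen's inequality $\E|B(X)|\le Cm$. This is the first claim, with $s_0$ the number of $+1$ spins of $x^*$. By Markov's inequality, $|B(X)|\le Cm$ with probability at least $1-e^{-m}$, after increasing $C$.

Next, $z(Y)-z^*=J(X-x^*)+J^{1/2}g$, and $\sum_io_i^2\le m$. By Cauchy--Schwarz,
\[
\sum_io_i|(J(X-x^*))_i|\le2\beta\sqrt{m|B(X)|}.
\]
The function $g\mapsto\sum_io_i|(J^{1/2}g)_i|$ has mean at most $\sqrt\beta\,m$ and is $\sqrt{\beta m}$-Lipschitz. By Gaussian concentration it exceeds $2\sqrt\beta\,m$ with probability at most $e^{-m/2}$. So $\sum_io_i|z_i-z_i^*|\le Cm$ with probability at least $1-2e^{-m/2}$. On that event, $\sech^2z\ge e^{-2|z|}$ and Jensen's inequality give
\[
D(Y)\ge\sum_io_ie^{-2|z_i-z_i^*|}\ge m\exp\Big(-\frac2m\sum_io_i|z_i-z_i^*|\Big)\ge cm .
\]

Finally, \eqref{eq:smooth} at width $0$ says that a PBD of variance $\sigma^2$ has $\Delta\le C/\sigma^2$. By convexity, $\Delta(P,1)\le\E\min(2,C/D(Y))\le C/m$. Regularity follows with $m_1=\max(m,1)$.
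\end{proof}

\subsection{The tester}

Fix a basis $v_1,\dots,v_d\in\cV$, and write each $s\in\Z^d$ as $\sum_jt_j(s)v_j$ with real coordinates $t_j(s)$. Given positive integers $b_1,\dots,b_d$, put $s$ and $s'$ in the same \emph{cell} if, for all $j$, the difference $t_j(s)-t_j(s')$ is an integer and $\lfloor t_j(s)/b_j\rfloor=\lfloor t_j(s')/b_j\rfloor$. Each cell is a translate of $\{\sum_jk_jv_j:k_j=0,\dots,b_j-1\}$ and has $b=\prod_jb_j$ points. Let $\bar P$ be $P$ averaged over each cell.

\begin{Lemma}\label{lem:flat}
Let $\Lambda=\sum_j(b_j-1)^p\Delta(P,v_j)$. Then $\chi^2(P,\bar P)\le C(\Lambda^{1/p}+\Lambda)$.
\end{Lemma}

\begin{proof}
Let $f=P^{1/p}$. For a cell $B$ with $P(B)>0$, put
\[
\Lambda_B=\sum_j(b_j-1)^p\sum_{s:\ s,\,s+v_j\in B}|f(s+v_j)-f(s)|^p,
\]
so that $\sum_B\Lambda_B\le\Lambda$. Ignore the directions with $b_j=1$, identify $B$ with an evenly spaced grid spanning the unit cube, and let $F$ interpolate $f$ multilinearly on each grid box. In a grid box, $\partial_jF$ is $b_j-1$ times a convex combination of the differences of $f$ along the edges in direction $j$. Each box has volume at most $2^d/b$. Lemma~\ref{lem:morrey} therefore gives $(\max_Bf-\min_Bf)^p\le C\Lambda_B/b$.

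The number $(P(B)/b)^{1/p}$ lies between $\min_Bf$ and $\max_Bf$. With $\theta_B=(\Lambda_B/P(B))^{1/p}$, it follows that $|P(s)/\bar P(s)-1|\le C(\theta_B+\theta_B^p)$ on $B$. Since $\sum_{s\in B}|P(s)-\bar P(s)|\le2P(B)$, the cell contributes at most $C(P(B)^{1-1/p}\Lambda_B^{1/p}+\Lambda_B)$ to $\chi^2(P,\bar P)$. Sum over cells and apply H\"older's inequality.
\end{proof}

Let $\eta=\eps/10$, $\delta=1/(100|\cV|^d)$ and $\kappa=c_1\eta^{5/2}$, where $c_1$ is a small constant depending on $\cV$ and $\gamma$. Every step below uses fresh samples.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Algorithm 1:} \texttt{Testing Regular Families}

\smallskip For each basis in $\cV$, run one copy of the following procedure. The copies take turns drawing one sample each.
\begin{enumerate}
\item Draw $N=\lceil200d/\eta\rceil$ samples. Let $r_j$ be one plus the difference between the largest and smallest values of $t_j$ among them. Form cells with $b_j=\lceil\kappa\sqrt{r_j}\rceil$.
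\item For $K=1,2,4,\dots$, draw $CK/\eta^2$ samples, until some union $\Omega$ of $K$ cells contains at least a $1-3\eta$ fraction of the current batch. Fix a point $*\notin\Omega$, and let $P'$ be $P$ with all mass outside $\Omega$ moved to $*$.
\item Draw $k=CK/\eta^2$ samples from $P'$. Give each cell of $\Omega$, and $*$, the mass $(\text{count}+1)/(k+K+1)$. Spread the mass of each cell evenly over it, and call the result $Q$.
\item Run the test of Lemma~\ref{lem:chi} on $P'$ and $Q$ with error probability $\delta$. If it reports that they are close, \emph{certify} $Q$.
\end{enumerate}
As soon as some $Q$ is certified, stop, and accept if and only if $\tv(Q,\cF)\le\eps/2$. Reject if all copies finish without certifying.
\end{minipage}}
\end{center}

\subsection{Correctness and sample complexity}

Unions of $K$ cells have VC dimension at most $K$. So in round $K$ of Step~2, all their empirical masses are accurate to within $\eta$, except with probability $\delta2^{-K}$. Let $\mathcal E$ be the event that this holds in every round. For every $P$ and every copy, $\Pr[\mathcal E]\ge1-\delta$.

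On $\mathcal E$ we have $\tv(P,P')\le4\eta$. If the test in Step~4 is also correct, a certified $Q$ satisfies $\tv(P,Q)\le5\eta=\eps/2$. By a union bound over the copies, with probability at least $0.98$ every certified $Q$ is $\eps/2$-close to $P$. This proves soundness.

Now let $P\in\cF$ and $W=W_\eta(P)$. It remains to show that some copy certifies quickly. We follow the copy that uses the basis from Definition~\ref{def:regular}.

\paragraph{Step 1:} Consider the smallest box, in the coordinates $t_j$, that contains the $N$ samples. By symmetry, a new sample falls outside it with probability at most $2d/(N+1)$. So with probability $0.99$ the box has mass at least $1-\eta$. It contains at most $|\det(v_1,\dots,v_d)|\prod_jr_j$ points of $\Z^d$. Hence $W\le C\prod_jr_j$, and
\begin{equation}\label{eq:b}
b\ge c\,\kappa^d\sqrt W .
\end{equation}
Also $\E r_j\le1+2N\gamma m_j$, so with probability $0.99$ we have $r_j\le CNm_j$ for all $j$. Since $b_j-1\le\kappa\sqrt{r_j}$, regularity gives $\Lambda^{1/p}\le C\kappa\sqrt N\le Cc_1\eta^2$. For small $c_1$, Lemma~\ref{lem:flat} yields
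\begin{equation}\label{eq:flat}
\chi^2(P,\bar P)\le c_0\eta^2/300\qquad\text{and}\qquad\tv(P,\bar P)\le\eta .
\end{equation}
We condition on~\eqref{eq:b} and~\eqref{eq:flat}.

\paragraph{Step 2:} By~\eqref{eq:flat}, some $W$ points have $\bar P$-mass at least $1-2\eta$. As $\bar P\le1/b$ everywhere, this forces $b\le2W$. It also shows that the $\lceil W/b\rceil$ heaviest cells have mass at least $1-2\eta$. On $\mathcal E$, the loop therefore stops with $K\le2\lceil W/b\rceil$. Using~\eqref{eq:b},
\[
K\le C\kappa^{-d}\sqrt W\qquad\text{and}\qquad|\Omega|=Kb\le6W .
\]

\paragraph{Step 3:} A binomial variable $Z$ with parameters $k$ and $q$ satisfies $\E[1/(Z+1)]\le1/((k+1)q)$. So $\E[P'(B)/Q(B)]\le1+K/k$ whenever $B$ is a cell of $\Omega$ or $\{*\}$. We have
\[
1+\chi^2(P',Q)=\sum_{B\subseteq\Omega}\frac{P'(B)}{Q(B)}\sum_{s\in B}\frac{P(s)^2}{\bar P(s)}+\frac{P'(*)}{Q(*)}\,P'(*),
\]
and $P'(*)\le\sum_{s\notin\Omega}P(s)^2/\bar P(s)$ by Cauchy--Schwarz. Thus
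\[
1+\E\chi^2(P',Q)\le(1+K/k)(1+\chi^2(P,\bar P)).
\]
By~\eqref{eq:flat} and Markov's inequality, $\chi^2(P',Q)\le c_0\eta^2$ with probability $0.99$.

\paragraph{Step 4:} The test then certifies $Q$ with probability $1-\delta$, using $O(\sqrt W/\eta^2)$ samples.

\medskip This copy thus certifies with probability at least $0.9$, after $O(\eta^{-2}\kappa^{-d}\sqrt W)$ samples. The other copies multiply this count by at most $|\cV|^d$. Whichever copy certifies first, an $\eps/2$-close hypothesis leads to acceptance. So $P$ is accepted with probability more than $2/3$ within $O(\eps^{-2-5d/2}\sqrt W)$ samples. Together with Lemmas~\ref{lem:width} and~\ref{lem:isingreg}, this proves Theorem~\ref{thm:upper}.

\section{Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by a random perturbation in the style of Paninski~\cite{Pan08}. Let $W=W_{10\eps}(P)$. We may assume $W\ge\eps^{-C}$ for a large constant $C$, as otherwise there is nothing to prove.

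Let $L=\{s:P(s)\le1/W\}$. Fewer than $W$ points lie outside $L$, so $P(L)>10\eps$. Also $\sum_{s\in L}P(s)^2\le1/W$. Take independent uniform signs $\sigma_s$. Set $\nu(s)=(1+\sigma_s)P(s)$ on $L$ and $\nu(s)=P(s)$ elsewhere. Let $Z=\sum_s\nu(s)$ and $P^\sigma=\nu/Z$. We show that:
\begin{itemize}
\item[(a)] with probability at least $0.99$, $\tv(P^\sigma,\cF)>\eps$;
\item[(b)] $\lfloor\sqrt W/1000\rfloor$ samples do not suffice to tell $P$ from a random $P^\sigma$.
\end{itemize}

\paragraph{Proof of Item (a):} For $v\in\cV$ let $G_v=\sum_s|\nu(s)-\nu(s+v)|$. Averaging over $\sigma_s$ alone shows that the term of each $s\in L$ has mean at least $P(s)$. So $\E G_v>10\eps$. Flipping $\sigma_s$ changes $G_v$ by at most $4P(s)$, so ${\rm Var}(G_v)\le4/W$ by the Efron--Stein inequality. Also $\E Z=1$ and ${\rm Var}(Z)\le1/W$. By Chebyshev's inequality, with probability $0.99$ we have $|Z-1|\le\eps$ and $G_v\ge9\eps$ for all $v\in\cV$. In that case $\nu(L)\ge9\eps$, and $\tv(P^\sigma,P^\sigma_v)>4\eps$ for all $v\in\cV$.

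Suppose that some $Q\in\cF$ has $\tv(P^\sigma,Q)\le1.5\eps$. Then $\tv(Q,Q_v)>\eps$ for all $v\in\cV$. By~\eqref{eq:shift}, all the regularity parameters $m_j$ of $Q$ are at most $C/\eps^2$. By Markov's inequality, $Q$ puts mass at least $1-\eps$ on a set $\Gamma$ of at most $C\eps^{-3d}$ points. So $P^\sigma$ puts mass at most $2.5\eps$ outside $\Gamma$. But
\[
P^\sigma(L\setminus\Gamma)\ge\frac{9\eps-2|\Gamma|/W}{1+\eps}>3\eps,
\]
a contradiction.

\paragraph{Proof of Item (b):} Let $k=\lfloor\sqrt W/1000\rfloor$, and suppose that a sound tester accepts $P$ within $k$ samples with probability $2/3$. Consider two experiments. In the first, each point $s$ appears an independent Poisson number of times with mean $100kP(s)$. In the second we draw $\sigma$ and use means $100k\nu(s)$. The $\chi^2$ distance of the second experiment from the first is
\[
\prod_{s\in L}\cosh(100kP(s))-1\le\exp\Big(\frac{(100k)^2}{2W}\Big)-1<0.01,
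\]
so their total variation distance is below $0.1$.

Feed the points to the tester in random order, and reject if they run out. In the first experiment there are at least $k$ points with probability $0.99$, so the tester accepts with probability at least $2/3-0.01$. In the second, by (a) and soundness, it accepts with probability at most $1/3+0.01$. This contradiction proves (b) and Theorem~\ref{thm:lower}.

\section{The Phase Transition for Ising Models}\label{sec:ising}

We keep the notation of Section~\ref{sec:hs}.

\subsection{Up to the critical point}

\begin{Lemma}\label{lem:conc}
Let $\beta\le1$, and let $\bar M$ and $\bar D$ be medians of $M(Y)$ and $D(Y)$. With an absolute constant $C$:
\begin{itemize}
\item[(i)] $\E|M(Y)-\bar M|\le C\min\big(n^{3/4},\sqrt{n/(1-\beta)}\big)$;
\item[(ii)] if $\bar D\ge1$, then $\E|D(Y)-\bar D|\le C\bar D^{3/4}$.
\end{itemize}
\end{Lemma}

\begin{proof}
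We derive concentration from convexity as in Maurey~\cite{Mau91}. For $y,y'\in\R^n$ let $w=z(y)-z(y')$. Put $\varphi(t)=\min(t^2,t^4)$ and
\[
\Phi(y,y')=\sum_i\varphi(w_i)+(1-\beta)\|w\|^2 .
\]
We have $\cosh(u+t)\cosh(u-t)=\cosh^2u+\sinh^2t\le\cosh^2u\,\cosh^2t$, and $\|w\|^2\le\beta\|y-y'\|^2$. Therefore
\[
\frac{V(y)+V(y')}2-V\Big(\frac{y+y'}2\Big)\ge\frac{1-\beta}8\|y-y'\|^2+\sum_i\Big(\frac{w_i^2}8-\log\cosh\frac{w_i}2\Big)\ge c\,\Phi(y,y').
\]
Apply Lemma~\ref{lem:pl} with $f_1,f_2$ the restrictions of $e^{-V}$ to sets $E,E'$, and $f_0$ a multiple of $e^{-V}$. We get
\begin{equation}\label{eq:sets}
\Pr[Y\in E]\,\Pr[Y\in E']\le\exp\Big(-c\inf_{E\times E'}\Phi\Big).
\end{equation}
Suppose that a function $f$, with $f(Y)$ of median $\bar f$, satisfies
\begin{equation}\label{eq:lip}
|f(y)-f(y')|\le a\,(1+\Phi(y,y'))\quad\text{whenever }\min(f(y),f(y'))\le\bar f .
\end{equation}
Apply~\eqref{eq:sets} to $\{f\le\bar f\}$ and $\{f\ge\bar f+a(1+t)\}$, and likewise for the lower tail. This gives $\Pr[|f(Y)-\bar f|\ge a(1+t)]\le4e^{-ct}$, and so $\E|f(Y)-\bar f|\le Ca$. It remains to check~\eqref{eq:lip}. We use that $|t|\le\varphi(t)/\tau^3$ whenever $0<\tau\le1$ and $|t|>\tau$.

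For (i), $|M(y)-M(y')|\le\sum_i|w_i|\le n\tau+\Phi/\tau^3$. The choice $\tau=n^{-1/4}$ gives $a=n^{3/4}$. If $\beta<1$, we also have $\sum_i|w_i|\le\sqrt n\,\|w\|\le\sqrt{n/(1-\beta)}\,(1+\Phi)$.

For (ii), $\sech^2$ is $1$-Lipschitz and its logarithm is $2$-Lipschitz. Use the first fact where $|w_i|>\tau$ and the second elsewhere. Then
\[
|D(y)-D(y')|\le7\tau\min(D(y),D(y'))+\Phi/\tau^3 .
\]
The choice $\tau=\bar D^{-1/4}$ gives $a=7\bar D^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(a)]
For the first claim we may assume that $\rho=\rho(P)$ exceeds a large constant. Lemma~\ref{lem:isingreg} then gives $\bar D\ge cm\ge c\rho\ge1$.

Let $Z=\int e^{-V}$. For $y\in\R^n$ and real $s\in[0,n]$, define
\[
F(y,s)=\frac1Z\,\inf_{\lambda\in\R}\ \exp\Big(-\tfrac12\|y\|^2+\sum_i\log\cosh(z_i+\lambda)-\lambda(2s-n)\Big).
\]
Because $(\log\cosh)''\le1$ and $J\preceq I$, the exponent is concave in $(y,s)$ for each $\lambda$. So $F$ is log-concave. By Lemma~\ref{lem:pl}, so is $G(s)=\int F(y,s)\,dy$. We show that $G$ is nearly proportional to $P$ on the integers.

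For an integer $0<s<n$, the infimum is attained at the $\lambda$ with $\sum_i\tanh(z_i+\lambda)=2s-n$. Under independent spins with fields $z_i+\lambda$, the count is a PBD with mean $s$ and variance $\tilde D/4$, where $\tilde D=\tilde D(y,s)=\sum_i\sech^2(z_i+\lambda)$. Let $q(y,s)$ be the probability that this PBD equals $s$. For $s\in\{0,n\}$ take the limits $\lambda\to\mp\infty$, which give $q=1$ and $\tilde D=0$.

Undoing the tilt by $\lambda$ shows that the joint density of $(Y,S)$ is exactly $F(y,s)\,q(y,s)$. Hence
\begin{equation}\label{eq:G}
G(s)=P(s)\ \E\big[1/q(Y,S)\,\big|\,S=s\big].
\end{equation}
By Lemma~\ref{lem:local}, $|1/q-(\pi\tilde D/2)^{1/2}|\le C$. Since $|(\sech^2)'|\le2\tanh'$, we have $|\tilde D(y,s)-D(y)|\le2|2s-n-M(y)|$. Also
\begin{equation}\label{eq:cond}
\E|2S-n-M(Y)|\le\sqrt{\E D(Y)} .
\end{equation}
With Lemma~\ref{lem:conc}(ii), these bounds give $\E|\tilde D(Y,S)-\bar D|\le C\bar D^{3/4}$. Therefore $\E|1/q(Y,S)-\omega|\le C\bar D^{1/4}$, where $\omega=(\pi\bar D/2)^{1/2}$. By~\eqref{eq:G},
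\[
\sum_{s=0}^n\big|G(s)/\omega-P(s)\big|\le C\bar D^{-1/4}\le C\rho^{-1/4}.
\]
Normalizing $G$ proves the first claim.

For learning, if $\rho\le C/\eps^4$ then $P$ has mass $1-\eps$ on $O(\eps^{-5})$ points. Otherwise $P$ is $\eps$-close to a log-concave distribution, which in turn is $\eps$-close to a histogram with $O(\log(1/\eps)/\eps)$ intervals~\cite{CDSS13}. In both cases $P$ is $O(\eps)$-close to a histogram with $t=O(\eps^{-5})$ intervals. The minimum distance estimator learns such a distribution to accuracy $O(\eps)$ from $O(t/\eps^2)$ samples~\cite{DL01}.
\end{proof}

\subsection{Beyond the critical point}

A \emph{Curie--Weiss block} of size $L$ at $\beta$ is the model with $J=\frac\beta L\one\one^\top$ and $h=0$. Let $\beta>1$, let $L$ be odd, and let $a_\beta>0$ solve $a=\tanh(\beta a)$. The sum $\Sigma$ of the spins has a uniform sign that is independent of $|\Sigma|$, and
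\begin{equation}\label{eq:cw}
\Pr\big[\,\big||\Sigma|-a_\beta L\big|\ge t\,\big]\le Ce^{-ct^2/L}.
\end{equation}
This standard bound follows from Stirling's formula, because the rate function has nondegenerate minima at $\pm a_\beta$; see~\cite{Ell85}. A block thus acts as one large spin, a device also used in the hardness reductions of~\cite{GKK24}.

\begin{proof}[Proof of Theorem~\ref{thm:shape}(b)]
We build a chain of blocks whose signs change exactly once, at a position with a prescribed law $Q$ on $\{0,\dots,K\}$. Let $K=\lfloor c_2\sqrt n/\log n\rfloor$ for a small constant $c_2$, and let $L$ be the largest odd integer at most $n/K$. Changing $Q$ by $o(1)$, we may assume $Q(j)\ge1/n$ for all $j$.

\emph{The model.} Let $\mu_0$ consist of $K$ independent blocks of size $L$ at $(1+\beta)/2$, with the remaining spins independent and uniform. Let $\Sigma_k$ be the sum of block $k$, and let $\ell=\E|\Sigma_k|=\Theta(L)$. Write
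\[
u_k=\Sigma_k/\ell=\sigma_k(1+\zeta_k),\qquad\sigma_k={\rm sign}(\Sigma_k).
\]
Under $\mu_0$ the $\zeta_k$ are centered, independent, and independent of $\sigma$. By~\eqref{eq:cw}, $\E e^{t\zeta_k}\le e^{Ct^2/L}$ for all $t$, and $\E e^{t\zeta_k^2}\le e^{Ct/L}$ for $0\le t\le cL$. Set $u_0=\sigma_0=1$ and $u_{K+1}=\sigma_{K+1}=-1$, and define
\[
\Psi(u)=\log n\cdot\sum_{k=0}^Ku_ku_{k+1}+\frac12\sum_{k=1}^Ku_k\log\frac{Q(k)}{Q(k-1)} .
\]
Our model is $\mu\propto e^{\Psi(u)}\mu_0$. The added interaction matrix has norm $O(\log n/L)=o(1)$. After a shift by a multiple of $I$, we therefore have $0\preceq J\preceq\beta I$.

\emph{Replacing $u$ by $\sigma$.} Let $\mu'\propto e^{\Psi(\sigma)}\mu_0$. For fixed $\sigma$,
\[
\Upsilon:=\Psi(u)-\Psi(\sigma)=\sum_{k=1}^K\theta_k\zeta_k+\log n\cdot\sum_{k=1}^{K-1}\sigma_k\sigma_{k+1}\zeta_k\zeta_{k+1},
\]
where $|\theta_k|\le3\log n$. The last sum is at most $\sum_k\zeta_k^2$ in absolute value. By Cauchy--Schwarz,
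\[
\E_{\mu_0}[e^{2\Upsilon}\mid\sigma]\le\exp(CK\log^2n/L)\le\exp(Cc_2^2).
\]
Also $\E_{\mu_0}[e^\Upsilon\mid\sigma]\ge1$, since $\Upsilon$ is centered. So $\E_{\mu_0}[(e^\Upsilon-1)^2\mid\sigma]\le Cc_2^2$ for every $\sigma$. It follows that $\tv(\mu,\mu')\le Cc_2\le\delta/2$.

\emph{The law under $\mu'$.} The sequence $\sigma$ changes sign between $j$ and $j+1$ at an odd number of positions $j_1<\dots<j_{2r+1}$. Its probability is proportional to
\[
n^{-4r}\ \frac{Q(j_1)Q(j_3)\cdots Q(j_{2r+1})}{Q(j_2)Q(j_4)\cdots Q(j_{2r})}.
\]
These weights sum to $1$ for $r=0$, and to at most $n^{-4r}(\sum_j1/Q(j))^r\le n^{-2r}$ for each $r\ge1$. So, up to $o(1)$ in total variation, there is a single change, at a position $j\sim Q$.

Under $\mu'$ the $\zeta_k$ and the remaining spins keep their laws and are independent of $\sigma$. Given a single change at $j$, the magnetization $2S-n$ is thus $\ell(2j-K)$ plus a centered error of variance $O(n)=o(\ell^2)$. Let $\psi(s)$ be the $j\in\{0,\dots,K\}$ for which $\ell(2j-K)$ is nearest to $2s-n$. This map does not depend on $Q$, and it recovers $j$ with probability $1-o(1)$. The first claim follows.

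\emph{Learning.} By the Gilbert--Varshamov bound there are $2^{\Omega(K)}$ distributions on $\{0,\dots,K\}$ at pairwise distance at least $0.3$. Taking $\delta=0.05$ gives as many members of $\cI_{n,\beta}$ at pairwise distance at least $0.2>2\eps$. A sample has entropy at most $\log(n+1)$, so by Fano's inequality learning needs $\Omega(K/\log n)$ samples. For the upper bound, output the hypothesis certified by Algorithm~1, and note that $W\le n+1$.
\end{proof}

\subsection{The three exponents}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Let $w=n^{1/2}$, $n^{3/4}$ or $n$ according as $\beta<1$, $\beta=1$ or $\beta>1$.

For $\beta\le1$, Lemma~\ref{lem:conc}(i), \eqref{eq:cond} and $D\le n$ give $\rho(P)=O(w)$. For $\beta>1$ this bound is trivial. So $W_{\eps/10}(P)=O(w/\eps)$ for all $P\in\cI_{n,\beta}$. The tester of Theorem~\ref{thm:upper}, made to reject after $O(\sqrt w)$ samples, gives the upper bound.

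The alternatives in Section~\ref{sec:lower} are supported within the support of $P$, and $W_{10\eps}\ge W_{1/2}$. For the lower bound it is therefore enough to find one member with $W_{1/2}=\Omega(w)$.

\emph{Case $\beta<1$.} The Binomial distribution with parameters $n$ and $1/2$ has all its probabilities $O(n^{-1/2})$.

\emph{Case $\beta=1$.} Take a single Curie--Weiss block, so that $P(s)\propto\binom ns\exp((2s-n)^2/2n)$. By symmetry and $\rho=O(n^{3/4})$, a window $|2s-n|\le Cn^{3/4}$ has mass at least $3/4$. By Stirling's formula, $\log P(s)$ varies by $O(1)$ on this window, because the quadratic terms cancel and the next term is $O((2s-n)^4/n^3)$. So each point of the window has probability $O(n^{-3/4})$, and $W_{1/2}=\Omega(n^{3/4})$.

\emph{Case $\beta>1$.} Let $L_0=2\lceil\sqrt n\rceil$. Take independent blocks of sizes $2^jL_0+1$ for $0\le j<k$, with $k$ as large as possible, so that $2^k=\Theta(\sqrt n)$. Make the remaining spins independent and uniform. By~\eqref{eq:cw},
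\[
2S-n=a_\beta L_0\sum_{j<k}2^j\sigma_j+\xi,\qquad\E\xi^2\le Cn,
\]
where the $\sigma_j$ are the signs of the blocks. The sum $\sum_j2^j\sigma_j$ is uniform on $2^k$ distinct integers. The event $E=\{|\xi|\le C\sqrt n\}$ has probability at least $0.9$, and
\begin{equation}\label{eq:spread}
\Pr[E\text{ and }S\in I]\le C/\sqrt n\quad\text{for every interval $I$ of length at most }\sqrt n .
\end{equation}
In particular $\rho(P)\ge cn$, so the regularity parameter of $P$ satisfies $m_1\ge cn$. By~\eqref{eq:shift}, $\tv(P,P_1)\le C/\sqrt n$.

Let $U$ be independent of everything else and uniform on $\{0,\dots,\lfloor c\sqrt n\rfloor\}$. For small $c$, the law of $S+U$ is within $0.1$ of $P$. By~\eqref{eq:spread}, $\Pr[E\text{ and }S+U=s]\le C/n$ for every $s$. Hence $P(\Gamma)\le0.2+C|\Gamma|/n$ for every set $\Gamma$, and $W_{1/2}=\Omega(n)$.
\end{proof}

\end{document}
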